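\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{id}}

\title{Groupoid models for pseudo-Cartan subalgebras of $C^*$-algebras}
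\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a commutative subalgebra of a separable $C^*$-algebra is the diagonal of the essential $C^*$-algebra of a twist over a topologically free \'etale groupoid if and only if it is regular, is non-degenerate, and has a unique pseudoexpectation which is faithful.
This removes maximal commutativity from the reconstruction theorem of Taylor, and smoothness from that of Exel and Pitts.
We show that any two second-countable twists modelling the same inclusion map onto dense open parts of a common model.
We also show that a model need not exist in the non-separable case.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian \cite{Kum} and Renault \cite{Ren} showed that a Cartan subalgebra provides coordinates for the $C^*$-algebra containing it: the pair comes from a twist over an effective Hausdorff \'etale groupoid, and it determines that twist.
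Their separability assumption was removed in \cite{KMnc,Raad}.
Bice, Clark, Lin and McCormick \cite{BCLM} reached all Hausdorff \'etale groupoids by taking a semigroup of normalisers as additional data.

For a non-Hausdorff groupoid, restriction to the unit space no longer gives a conditional expectation.
It gives a \emph{pseudoexpectation}, with values in the local multiplier algebra of the diagonal, and this map is faithful on the essential groupoid $C^*$-algebra of Kwa\'sniewski and Meyer \cite{KMess}.
Taylor \cite[Theorem~1]{Tay} proved a reconstruction theorem in this setting.
If $A\subseteq B$ is an \emph{essential Cartan pair}, meaning that $A$ is regular and maximal abelian and there is a faithful pseudoexpectation, then $B$ is the essential $C^*$-algebra of the Weyl twist.

Maximal commutativity is not necessary for such a description, even when the groupoid is effective (Example~\ref{eg-notMasa}).
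What is necessary, for a topologically free groupoid, is that the inclusion is regular and has a unique pseudoexpectation which is faithful.
Pitts \cite{PittsII,PittsPC} calls these \emph{pseudo-Cartan inclusions}, and shows that they are the regular inclusions with a Cartan envelope.
The envelope has a groupoid model, but it generally enlarges both algebras.

The closest results about the inclusion itself need a further hypothesis.
Exel and Pitts \cite{EP} characterise the separable inclusions coming from topologically free groupoids as the \emph{weak Cartan inclusions}.
Their definition demands \emph{smoothness}: there must be a generating ${}^*$-semigroup of normalisers, on each of which the extensions of pure states agree over a dense open set.
Kwa\'sniewski and Meyer \cite{KM26} recently showed that a regular inclusion with a unique and faithful pseudoexpectation is the essential algebra of an aperiodic Fell bundle, provided that it is \emph{topologically graded}.
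They allow noncommutative subalgebras, but their proviso amounts to assuming that $B$ is already an exotic crossed product.
In both results a good family of normalisers is part of the hypothesis.
Our main result is that in the separable case such a family always exists.

\begin{theorem*}[see Theorem~\ref{thm-main}]\label{intro-1}
Let $A$ be a commutative $C^*$-subalgebra of $B$, and suppose that $B$ is separable or that $A$ is maximal abelian.
The following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ is a non-degenerate pseudo-Cartan inclusion;
\item there are a twist $(G,\Sigma)$ over a topologically free \'etale groupoid and a ${}^*$-isomorphism $C^*_\ess(G,\Sigma)\cong B$ mapping $C_0(G^{(0)})$ onto $A$.
\end{enumerate}
The isomorphism intertwines the pseudoexpectations.
If $B$ is separable then $G$ may be chosen second-countable.
\end{theorem*}

The implication (1)$\Rightarrow$(2) for maximal abelian $A$ is Taylor's theorem; the new case is that of an arbitrary separable inclusion.
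Our proof also shows that every separable regular inclusion that is topologically free in the sense of Exel and Pitts is smooth (Corollary~\ref{cor-smooth}).

Without maximal commutativity, neither of the obvious groupoids works.
The Weyl groupoid forgets the commutant of $A$, while the groupoid of germs of all normalisers need not be topologically free (Example~\ref{eg-cantor}).
Nor is it enough to improve generators one at a time, since every word in them has to be controlled.
We instead grow a sequence of finite equivalence relations.
A germ of a generator either joins two different classes, in which case we adjoin it, or closes a loop.
Near a generic point a loop is almost scalar, and a small perturbation of the generator makes it trivial.
The idea of exhausting a relation generically by finite ones comes from the hyperfiniteness theorem of Sullivan, Weiss and Wright \cite{SWW}.
Once the normalisers are chosen, the passage to a twisted groupoid $C^*$-algebra adapts arguments from \cite{EP,KMess,Tay}.

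The construction involves many choices, but the same method shows that they matter little.
Call a homomorphism of twists an \emph{essential equivalence} if it is open, is a homeomorphism on unit spaces, and induces an isomorphism of essential $C^*$-algebras.

\begin{theorem*}[see Theorem~\ref{thm-unique}]\label{intro-2}
Two twists over second-countable topologically free \'etale groupoids give isomorphic inclusions if and only if both admit essential equivalences with dense image into a third such twist.
Every isomorphism of the inclusions arises in this way, up to conjugation by a unitary arbitrarily close to $1$.
\end{theorem*}

One cannot ask for the two twists to be isomorphic, even if both groupoids are effective and the diagonal is maximal abelian (Example~\ref{eg-nonUnique}).
This example and Example~\ref{eg-notMasa} show that Corollary~4.6 and Proposition~4.7 of \cite{Tay} do not hold as stated.
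The reconstruction theorem of that paper is unaffected.

Finally, we examine separability.
Theorem~\ref{intro-1} remains true if $A$ is separable and $B$ has a dense subset of cardinality $\aleph_1$.
It fails in general: we construct a commutative unital pseudo-Cartan inclusion that is not the essential inclusion of any twisted \'etale groupoid.

\section{Twists and germs of normalisers}

Our \'etale groupoids have locally compact Hausdorff unit space, but need not be Hausdorff.
We pass freely between a twist and its Fell line bundle.
A subgroupoid is \emph{wide} if it contains all units.

An \'etale groupoid $G$ is \emph{topologically free} if no non-empty open subset of $G$ consists of isotropy arrows that are not units.
Effective groupoids, and in particular principal ones, are topologically free.
The property passes to open subgroupoids and to increasing unions of open subgroupoids.
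If $G$ is topologically free, the non-unit isotropy in an open bisection $U$ is closed in $U$ and has empty interior.
So if $G$ is also second-countable, the units with trivial isotropy form a comeagre set.

\subsection{The essential $C^*$-algebra}

Let $A=C_0(X)$.
The local multiplier algebra $\Mloc(A)$ is the injective hull of $A$, and is the algebra of bounded Borel functions on $X$ modulo those with meagre support \cite{Frank,Gonshor}.
Its self-adjoint part is a Dedekind complete vector lattice.
We write $[f]$ for the class of a function $f$.
By the Banach category theorem, a locally meagre set is meagre, so equalities and inequalities in $\Mloc(A)$ may be checked locally on a dense open set.

A \emph{pseudoexpectation} for $A\subseteq B$ is a completely positive contraction $E\colon B\to\Mloc(A)$ that is the identity on $A$.
One always exists by injectivity, and each is an $A$-bimodule map.
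We call $E$ \emph{faithful} if $E(b^*b)=0$ implies $b=0$.

Let $(G,\Sigma)$ be a twist.
For an open bisection $U$, let $\Cc_c(U,\Sigma)$ denote the compactly supported continuous sections of the line bundle over $U$, extended by zero.
These spaces span the convolution ${}^*$-algebra $\Cc_c(G,\Sigma)$.
We need only the following properties of the essential $C^*$-algebra, for which see \cite[Theorem~4.11 and Section~7]{KMess}.
There is a ${}^*$-homomorphism $\Cc_c(G,\Sigma)\to C^*_\ess(G,\Sigma)$ with dense range that is isometric on $C_c(G^{(0)})$, and the inclusion $C_0(G^{(0)})\subseteq C^*_\ess(G,\Sigma)$ has a faithful pseudoexpectation $EL$ with
\[
EL(f)=[f|_{G^{(0)}}]\qquad\text{for }f\in\Cc_c(G,\Sigma).
\]

\begin{definition}
A \emph{local isomorphism} $\beta\colon(G,\Sigma)\to(H,\Omega)$ is a continuous open homomorphism $\beta\colon G\to H$ that restricts to a homeomorphism of unit spaces, together with an isomorphism of $\Sigma$ with the pullback of $\Omega$.
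It maps each open bisection $U$ homeomorphically onto an open bisection, and so pushes $\Cc_c(U,\Sigma)$ forward to $\Cc_c(\beta(U),\Omega)$.
We call $\beta$ an \emph{essential equivalence} if these maps extend to a ${}^*$-isomorphism $\beta_*\colon C^*_\ess(G,\Sigma)\to C^*_\ess(H,\Omega)$.
\end{definition}

\subsection{Germs of normalisers}

For the rest of this section, let $A=C_0(X)\subseteq B$ be \emph{non-degenerate}, so that $A$ contains an approximate unit for $B$.
A \emph{normaliser} is an element $n\in B$ with $n^*An\cup nAn^*\subseteq A$.
The inclusion is \emph{regular} if the set $N(A,B)$ of normalisers spans a dense subspace.

For a normaliser $n$, the element $|n|=(n^*n)^{1/2}$ lies in $A$.
Put $\dom(n)=\{|n|>0\}$ and $\ran(n)=\dom(n^*)$.
By \cite[1.6, 1.7]{Kum} there is a unique homeomorphism $\alpha_n\colon\dom(n)\to\ran(n)$ with
\[
(n^*an)(x)=a(\alpha_n(x))\,(n^*n)(x)\qquad\text{for }a\in A,\ x\in\dom(n).
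\]
Moreover $\alpha_{nm}=\alpha_n\circ\alpha_m$ and $\alpha_{n^*}=\alpha_n^{-1}$.
Since $n^*an$ vanishes outside $\dom(n)$, the $C^*$-identity gives
\begin{align}
\|anb\|&=\sup_{x\in\dom(n)}|a(\alpha_n(x))|\,|n|(x)\,|b(x)| &&\text{for }a,b\in A+\CC1,\label{eq-norm}\\
anh&=n(a\circ\alpha_n)h &&\text{for }a\in A,\ h\in C_c(\dom(n)).\label{eq-commute}
\end{align}
By \eqref{eq-norm}, $n$ lies in the closure of $nC_c(\dom(n))$.

The following construction goes back to Kumjian and Renault; see \cite{BE,EP} for versions in this generality.
For $x\in\dom(n)\cap\dom(m)$, declare $(n,x)\sim(m,x)$ if
\begin{equation}\label{eq-germ}
na=mb\quad\text{for some }a,b\in A\text{ with }a(x)b(x)\neq0.
\end{equation}
This is an equivalence relation.
We write $[n,x]$ for the class of $(n,x)$, and $\Gamma=\Gamma(A,B)$ for the set of classes.
Put $U_n=\{[n,x]:x\in\dom(n)\}$.

\begin{lemma}\label{lem-germs}
The set $\Gamma$ is an \'etale groupoid with unit space $X$, in which $[n,x]$ has source $x$ and range $\alpha_n(x)$, and
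\[
[n,\alpha_m(x)][m,x]=[nm,x],\qquad [n,x]^{-1}=[n^*,\alpha_n(x)].
\]
The sets $U_n$ form a base of open bisections.
There is a twist $\Xi$ over $\Gamma$ whose line bundle has a nowhere vanishing continuous section $\hat n$ over each $U_n$, such that, after extension by zero,
\[
\hat n\ast\hat m=\widehat{nm},\qquad \hat n^*=\widehat{n^*},\qquad \hat a=a\quad(a\in A).
\]
If $U_n\subseteq X$ then $n\in A$.
\end{lemma}

\begin{proof}
If \eqref{eq-germ} holds at $x$ then it holds near $x$, and $\alpha_n=\alpha_m$ near $x$.
So the $U_n$ form a base for a topology in which source and range are local homeomorphisms.
The ratio $a(x)/b(x)$ does not depend on the choice of $a,b$: if also $na'=mb'$, then $mba'=mb'a$, and \eqref{eq-norm} applies.
These ratios are thus continuous transition functions for a line bundle with local frames $\hat n$, glued by $a(x)\hat n[n,x]=b(x)\hat m[m,x]$.
We norm it by $|\hat n[n,x]|=|n|(x)$.

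Suppose $na=mb$, where we may take $a,b\in C_c(\dom(n)\cap\dom(m))$.
For a normaliser $w$ and $h\in C_c(\dom(w))$, equation \eqref{eq-commute} gives
\[
wna=wmb,\qquad nw(a\circ\alpha_w)h=mw(b\circ\alpha_w)h,\qquad n^*(\bar a\circ\alpha_n^{-1})=m^*(\bar b\circ\alpha_m^{-1}).
\]
Hence the product and inverse on $\Gamma$ are well defined, as are the operations on the line bundle prescribed by $\hat n\ast\hat m=\widehat{nm}$ and $\hat n^*=\widehat{n^*}$.
The algebraic axioms are inherited from $B$, and continuity is immediate in the frames $\hat n$.
The units are the classes $[a,x]$ with $a\in A$, and the sections $\hat a$ trivialise the bundle over them.

If $U_n\subseteq X$, each $x\in\dom(n)$ admits $a\in A$ with $a(x)\neq0$ and $na\in A$.
A partition of unity gives $nC_c(\dom(n))\subseteq A$, so $n\in A$.
\end{proof}

For a wide open subgroupoid $H\subseteq\Gamma$, put $N_H=\{n\in N(A,B):U_n\subseteq H\}$.
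This is a ${}^*$-semigroup containing $A$, and the sets $U_n$ with $n\in N_H$ form a base for $H$.
We call $H$ \emph{spanning} if $N_H$ spans a dense subspace of $B$.
We write $H^\natural$ for the interior of the closure of $H$ in $\Gamma$.

\begin{lemma}\label{lem-natural}
The set $H^\natural$ is a wide open subgroupoid of $\Gamma$.
It is topologically free if $H$ is.
\end{lemma}

\begin{proof}
An open bisection $U$ lies in $H^\natural$ if and only if $U\cap H$ is dense in $U$.
This property passes to inverses.
It passes to products because the intersection of two dense open sets is dense.
A non-empty open set of non-unit isotropy in $H^\natural$ would meet $H$ in a set of the same kind.
\end{proof}

Let $\Uu$ be the group of unitaries in $B+\CC1\subseteq M(B)$ that commute with $A$.
For $u\in\Uu$ and a normaliser $n$, the elements $nu$ and $un$ are normalisers with the same domain and partial homeomorphism as $n$.
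So $\Uu$ acts on $(\Gamma,\Xi)$ by automorphisms $[n,x]\mapsto[unu^*,x]$, which preserve sources and ranges.
We write $uHu^*$ for the image of $H$.
We say that $u$ is \emph{supported} in an open set $W\subseteq X$ if $(u-1)h=u-1$ for some $h\in C_c(W)$.

\subsection{Free points}

Following \cite{EP}, we call $x\in X$ \emph{free} if evaluation at $x$ extends to only one state $\varphi_x$ of $B$.
The next lemma is essentially known; compare \cite{And} for (1) and \cite{KMaep,PZ} for (2) and (3).
We include a short proof.

\begin{lemma}\label{lem-free}
\leavevmode
\begin{enumerate}
\item If $x$ is free, $b\in B$ and $\delta>0$, there is a neighbourhood $W$ of $x$ such that $\|h(b-\varphi_x(b))h\|\leq\delta$ for all $h\in C_c(W)$ with $0\leq h\leq1$.
\item If the free points are dense, there is a unique pseudoexpectation $E$, and $E(b)$ has a representative with value $\varphi_x(b)$ at every free point $x$.
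\item If $B$ is separable and the pseudoexpectation is unique, the free points are comeagre.
\end{enumerate}
\end{lemma}

\begin{proof}
For self-adjoint $b\in B$ put
\[
p_b(x)=\inf\{t\in\mathbb{R}: hbh\leq th^2\text{ for some }h\in A_+\text{ with }h(x)>0\}.
\]
If $hbh\leq th^2$, then $kbk\leq tk^2$ for all real $k\in C_c(\{h>0\})$.
It follows that $p_b$ is upper semicontinuous and that $b\mapsto p_b(x)$ is sublinear.
Also $|p_b|\leq\|b\|$, $p_b\leq0$ if $b\leq0$, and $p_a=a$ for $a\in A_\sa$.

A linear functional on $B_\sa$ dominated by $b\mapsto p_b(x)$ is therefore positive, contractive, and equal to evaluation at $x$ on $A_\sa$.
Conversely, a state $\varphi$ extending that evaluation satisfies $\varphi(hbh)=h(x)^2\varphi(b)$, and so is dominated.
By the Hahn--Banach theorem, $x$ is free if and only if $p_b(x)+p_{-b}(x)=0$ for all $b\in B_\sa$, and then $\varphi_x(b)=p_b(x)$.
In that case $-\delta h^2\leq h(b-\varphi_x(b))h\leq\delta h^2$ for all real $h$ supported near $x$.
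Taking real and imaginary parts gives (1).

In the same way, the pseudoexpectations correspond to the linear maps $E\colon B_\sa\to\Mloc(A)_\sa$ with $E(b)\leq[p_b]$ for all $b$.
Indeed, such a map is positive with commutative target, so its complexification is a completely positive contraction fixing $A$.
Conversely, the bimodule property shows that a pseudoexpectation satisfies $E(b)\leq t$ locally on $\{p_b<t\}$ for each rational $t$.
The Hahn--Banach theorem holds for maps into a Dedekind complete vector lattice, so for each $b$ some pseudoexpectation has $E(b)=[p_b]$.
Thus the pseudoexpectation is unique if and only if each function $p_b+p_{-b}$ vanishes on a comeagre set.

These functions are non-negative and upper semicontinuous, so their zero sets are $G_\delta$.
This gives (2).
For (3), intersect the zero sets over a countable dense subset of $B_\sa$ and use $|p_b-p_c|\leq\|b-c\|$.
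\end{proof}

\section{Pseudo-Cartan subalgebras of $C^*$-algebras}

\begin{definition}[{see \cite{PittsPC}}]
An inclusion $A\subseteq B$ with $A$ commutative is \emph{pseudo-Cartan} if it is regular, it has exactly one pseudoexpectation, and this pseudoexpectation is faithful.
\end{definition}

A \emph{model} for $A\subseteq B$ is a twist $(G,\Sigma)$ over a topologically free \'etale groupoid, together with a ${}^*$-isomorphism $C^*_\ess(G,\Sigma)\cong B$ mapping $C_0(G^{(0)})$ onto $A$.
An inclusion with a model is clearly regular and non-degenerate.
Unless we say otherwise, $A=C_0(X)\subseteq B$ is non-degenerate from now on.

\subsection{The evaluation map}

We first reduce the search for a model to the search for a subgroupoid of $\Gamma$.

\begin{lemma}\label{lem-compare}
For $j=1,2$, let $\pi_j\colon D\to B_j$ be a ${}^*$-homomorphism from a ${}^*$-algebra to a $C^*$-algebra, and let $E_j\colon B_j\to C$ be a positive map to a $C^*$-algebra $C$.
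If $E_1\pi_1=E_2\pi_2$ and $E_2$ is faithful, then $\|\pi_2(d)\|\leq\|\pi_1(d)\|$ for all $d\in D$.
\end{lemma}

\begin{proof}
Put $a_j=\pi_j(d^*d)$.
By polynomial approximation, $E_1(g(a_1))=E_2(g(a_2))$ for every continuous function $g$ with $g(0)=0$.
Take $g(t)=\max(t-\|a_1\|,0)$.
Then $g(a_1)=0$, so $g(a_2)=0$ by faithfulness, whence $\|a_2\|\leq\|a_1\|$.
\end{proof}

\begin{proposition}[cf.\ \cite{EP,KMess,Tay}]\label{prop-evaluation}
Let $H\subseteq\Gamma$ be a topologically free spanning wide open subgroupoid.
Then $A\subseteq B$ has a unique pseudoexpectation $E$.
There is a surjective ${}^*$-homomorphism $\pi\colon B\to C^*_\ess(H,\Xi|_H)$ with $\pi(nh)=\hat nh$ for $n\in N_H$ and $h\in C_c(\dom(n))$.
It is the identity on $A$, satisfies $EL\circ\pi=E$, and has kernel $\{b:E(b^*b)=0\}$.
\end{proposition}

\begin{proof}
For $n\in N_H$, consider the open set
\[
O_n=(U_n\cap X)\ \cup\ \{x\in\dom(n):\alpha_n(x)\neq x\}\ \cup\ \bigl(X\setminus\overline{\dom(n)}\bigr).
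\]
It is dense because $H$ is topologically free.
Each point of $O_n$ has a neighbourhood $W$ such that
\begin{equation}\label{eq-local}
hnh=h^2\,\hat n|_X\qquad\text{for all real }h\in C_c(W).
\end{equation}
On the first of the three sets this holds because $nh\in A$ by Lemma~\ref{lem-germs}.
On the other two, both sides vanish for small $W$ by \eqref{eq-norm}.
Hence every pseudoexpectation $E$ satisfies $E(n)=[\hat n|_X]$.
As $H$ is spanning, $E$ is unique.

The elements $nh$ with $n\in N_H$ and $h\in C_c(\dom(n))$ form a ${}^*$-semigroup by \eqref{eq-commute}, and it contains $C_c(X)$.
Let $D$ be its complex semigroup ${}^*$-algebra.
The inclusion into $B$ extends to a ${}^*$-homomorphism $\pi_1\colon D\to B$ with dense range.
By Lemma~\ref{lem-germs}, the map $nh\mapsto\widehat{nh}=\hat nh$ extends to a ${}^*$-homomorphism $D\to\Cc_c(H,\Xi|_H)$, which is surjective by a partition of unity argument.
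Let $\pi_2$ be its composite with the map into $C^*_\ess(H,\Xi|_H)$.
We have just seen that $E\pi_1=EL\,\pi_2$.
By Lemma~\ref{lem-compare}, the assignment $\pi_1(d)\mapsto\pi_2(d)$ is well defined and extends to the required surjection $\pi$.
The description of the kernel follows because $EL$ is faithful.
\end{proof}

Conversely, every model maps onto such a subgroupoid.

\begin{proposition}\label{prop-modelToGamma}
Let $(G,\Sigma)$ be a twist over a topologically free \'etale groupoid, and put $A=C_0(G^{(0)})$ and $B=C^*_\ess(G,\Sigma)$.
There is a local isomorphism $\iota\colon(G,\Sigma)\to(\Gamma,\Xi)$ that is the identity on units and pushes each $f\in\Cc_c(U,\Sigma)$ forward to $\hat f$.
The subgroupoid $\iota(G)$ is topologically free and spanning.
In particular, $A\subseteq B$ is pseudo-Cartan.
\end{proposition}

\begin{proof}
Each $f\in\Cc_c(U,\Sigma)$ is a normaliser, and $\alpha_f(s(\gamma))=r(\gamma)$ whenever $f(\gamma)\neq0$.
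For such $\gamma$ put $\iota(\gamma)=[f,s(\gamma)]$, and identify the fibres by $f(\gamma)\mapsto\hat f(\iota(\gamma))$.
If $f'$ is another such section, then $f/f'$ is continuous and non-zero near $\gamma$.
So $fa=f'a'$ for some $a,a'\in A$ that do not vanish at $s(\gamma)$, and both assignments are well defined.
They respect products and involutions, and $\iota$ maps $\{f\neq0\}$ homeomorphically onto $U_f$.
Hence $\iota$ is a local isomorphism with spanning image.

The preimage under $\iota$ of an open set of non-unit isotropy is again such a set, so $\iota(G)$ is topologically free.
By Proposition~\ref{prop-evaluation}, the faithful map $EL$ is the only pseudoexpectation.
\end{proof}

In general $\Gamma$ itself is too large to serve in Proposition~\ref{prop-evaluation}.

\begin{example}\label{eg-cantor}
Let $C=\{0,1\}^\NN$ and let $\rho\colon C\to[0,1]$ be given by binary expansion.
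It is two-to-one over the dyadic rationals in $(0,1)$ and one-to-one elsewhere.
It induces an inclusion $A=C[0,1]\subseteq B=C(C)$, which is regular since unitaries are normalisers.
Non-dyadic points are free, so the inclusion is pseudo-Cartan by Lemma~\ref{lem-free}(2).
If $u\colon C\to\mathbb{T}$ is continuous and injective, then $uh\notin A$ for all non-zero $h\in A$.
So $U_u$ consists of non-unit isotropy, and $\Gamma$ is not topologically free.

This inclusion has no effective model, because an effective groupoid with commutative essential algebra consists of units.
So ``topologically free'' cannot be replaced by ``effective'' in Theorem~\ref{intro-1}.
\end{example}

\subsection{Perturbing normalisers}

Near a free point, two normalisers with the same value of $\alpha$ can be made to agree by a small perturbation.

\begin{lemma}\label{lem-correct}
Let $x$ be a free point, and let $n,m$ be normalisers with $x\in\dom(n)\cap\dom(m)$ and $\alpha_n(x)=\alpha_m(x)$.
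For every open neighbourhood $W$ of $x$ and every $\eps>0$, there is $u\in\Uu$ supported in $W$ with $\|u-1\|\leq\eps$ and $[nu,x]=[m,x]$.
\end{lemma}

\begin{proof}
Choose $a\in A$ so that the normaliser $w=n^*ma$ satisfies $|w|=1$ near $x$.
Then $\alpha_w(x)=x$.
If $0\leq h\leq1$, $h(x)=1$ and $h$ is supported close to $x$, then $\|hwh\|=1$ by \eqref{eq-norm}.
So $|\varphi_x(w)|=1$ by Lemma~\ref{lem-free}(1), and after multiplying $a$ by a scalar we may assume $\varphi_x(w)=1$.

Fix $0<\delta<\min(1,\eps/2)$.
There is an open neighbourhood $W_0\subseteq W$ of $x$ on which $|w|=1$, such that
\[
\|h(w-1)h\|\leq\delta\qquad\text{for all }h\in C_c(W_0)\text{ with }0\leq h\leq1.
\]
If $\alpha_w$ moved a point $z\in W_0$, we could find such an $h$ with $h(z)=1$ and $hwh=0$, giving $1\leq\delta$.
So $\alpha_w$ is the identity on $W_0$, and $wC_c(W_0)$ commutes with $A$ by \eqref{eq-commute}.

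Fix $h$ as above with $h=1$ near $x$, and put $c=1+h(w-1)h$.
Then $c$ commutes with $A$ and $\|c-1\|\leq\delta$.
So $u=c|c|^{-1}$ belongs to $\Uu$, and $\|u-1\|\leq\|1-|c|\,\|+\delta\leq2\delta$.
If $h'\in C_c(W)$ satisfies $hh'=h$, then $c$ and $c^*$ fix $1-h'$ under multiplication, and hence so does $u$.
Thus $u$ is supported in $W$.

Finally, let $k\in A$ be real with $hk=k$ and $k(x)=1$.
Then $ck=wk$, so $|c|^2k^2=|w|^2k^2=k^2$.
It follows that $|c|k=k$ and $uk=wk$.
Therefore $[nu,x]=[nn^*mak,x]=[m,x]$.
\end{proof}

For the rest of this subsection, $B$ is separable.
Then every open subset of $X$ has the form $\{a\neq0\}$ with $a\in A$.
We call a wide open subgroupoid $R\subseteq\Gamma$ \emph{elementary} if it is principal and $R=\bigcup_{v\in T}U_v$ for a finite set $T$ of normalisers.
For example, $X$ is elementary.
We fix one such $T$ for each $R$ and put
\[
D_R=X\setminus\bigcup_{v\in T}\partial\dom(v).
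\]
This set is open and dense.
The \emph{saturation} of a subset of $X$ is the union of the $R$-orbits that meet it.

\begin{lemma}\label{lem-tower}
Let $R$ be elementary and let $x\in D_R$.
\begin{enumerate}
\item There are $v_1,\dots,v_\ell\in T$ with the following properties for all sufficiently small open neighbourhoods $W$ of $x$.
The arrows of $R$ with source $z\in W$ are exactly $[v_1,z]=z,[v_2,z],\dots,[v_\ell,z]$, and the sets $\alpha_{v_j}(W)$ are pairwise disjoint.
In particular, an arrow of $R$ with source and range in $W$ is a unit.
\item Let $n$ be a normaliser with $x\in\dom(n)$.
Suppose that $y=\alpha_n(x)$ lies in $D_R$ and is not in the $R$-orbit of $x$.
Then for all sufficiently small open neighbourhoods $U\subseteq U_n$ of $[n,x]$, the subgroupoid generated by $R$ and $U$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $v_j\in T$ representing the distinct arrows of $R$ with source $x$, beginning with the unit.
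Their ranges are distinct because $R$ is principal.
Since $x\in D_R$, the set $\{v\in T:z\in\dom(v)\}$ is the same for all $z$ near $x$.
Each of its members has the same germ as some $v_j$ at $x$, hence also near $x$.

(2) The orbits of $x$ and $y$ are disjoint finite sets.
So for small $U$, part (1) applies to $s(U)$ and $r(U)$, and their saturations are disjoint.
Then $URU$ and $U^{-1}RU^{-1}$ are empty, while $URU^{-1}$ and $U^{-1}RU$ consist of units.
Hence
\[
R'=R\cup RUR\cup RU^{-1}R
\]
is a subgroupoid.
It is principal, since each new arrow joins the two disjoint saturations.
Write $U=U_{na}$ with $a\in A$.
Then $R'$ is the union of the sets $U_v$, $U_{vnav'}$ and $U_{v(na)^*v'}$ for $v,v'\in T$.
\end{proof}

The following is the main step towards Theorem~\ref{intro-1}.

\begin{theorem}\label{thm-perturb}
Suppose that $B$ is separable and that the free points are dense.
Let $(n_i)$ be a sequence of normalisers and let $\eps_i>0$.
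There are $u_i\in\Uu$ with $\|u_i-1\|\leq\eps_i$ such that the subgroupoid of $\Gamma$ generated by $X$ and the bisections $U_{n_iu_i}$ is topologically free.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-free}, the free points are comeagre.
Fix a countable base for $X$.
Let $(i_k,V_k)_{k\geq1}$ run through all pairs in which $V_k$ is a non-empty basic open subset of $\dom(n_{i_k})$.
We construct elementary subgroupoids $R_k$, unitaries $u_{i,k}\in\Uu$ and open sets $O_{i,k}\subseteq\dom(n_i)$ such that:
\begin{enumerate}
\item[(a)] $[n_iu_{i,k},z]\in R_k$ for all $z\in O_{i,k}$;
\item[(b)] $R_{k-1}\subseteq R_k$, $O_{i,k-1}\subseteq O_{i,k}$, and $O_{i_k,k}$ meets $V_k$;
\item[(c)] $\|u_{i,k}-u_{i,k-1}\|\leq2^{-k}\eps_i$, and $u_{i,k}h=u_{i,k-1}h$ for $h\in C_c(O_{i,k-1})$.
\end{enumerate}
Begin with $R_0=X$, $u_{i,0}=1$ and $O_{i,0}=\emptyset$.

At step $k$, write $i=i_k$, $V=V_k$, $R=R_{k-1}$ and $m=n_iu_{i,k-1}$.
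All data not mentioned below stay unchanged.
If $V$ meets $O_{i,k-1}$, there is nothing to do.
Otherwise choose a free point $x\in V\cap D_R$ with $y=\alpha_m(x)\in D_R$.

Suppose first that $x$ and $y$ lie in different $R$-orbits.
Choose $U\subseteq U_m$ as in Lemma~\ref{lem-tower}(2), let $R_k$ be generated by $R$ and $U$, and put $O_{i,k}=O_{i,k-1}\cup s(U)$.

Suppose instead that there is an arrow $[v,x]\in R$ with range $y$.
Lemma~\ref{lem-correct} gives $g\in\Uu$ supported in $V$ with $\|g-1\|\leq2^{-k}\eps_i$ and $[mg,x]=[v,x]$.
Put $u_{i,k}=u_{i,k-1}g$.
Since $R$ is open, $[mg,z]\in R$ for all $z$ in an open neighbourhood of $x$, and we add this neighbourhood to $O_{i,k-1}$ to obtain $O_{i,k}$.
As $V$ is disjoint from $O_{i,k-1}$, we have $gh=h$ for $h\in C_c(O_{i,k-1})$.
This gives (c) and preserves (a) on $O_{i,k-1}$.
The construction is complete.

By (c), the limit $u_i=\lim_ku_{i,k}\in\Uu$ exists and $\|u_i-1\|\leq\eps_i$.
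Also $u_ih=u_{i,k}h$ for $h\in C_c(O_{i,k})$.
Put $R_\infty=\bigcup_kR_k$, which is a principal wide open subgroupoid.
By (a), $[n_iu_i,z]\in R_\infty$ for all $z\in\bigcup_kO_{i,k}$, and by (b) this set is dense in $\dom(n_i)$.
So every $U_{n_iu_i}$ lies in $R_\infty^\natural$, which is a topologically free subgroupoid by Lemma~\ref{lem-natural}.
\end{proof}

\begin{corollary}\label{cor-spanning}
If $A\subseteq B$ is regular, $B$ is separable and the free points are dense, then $\Gamma$ has a second-countable topologically free spanning wide open subgroupoid.
\end{corollary}

\begin{proof}
Let $(n_i)$ list a countable dense subset of $N(A,B)$, repeating each element infinitely often.
Apply Theorem~\ref{thm-perturb} with $\eps_i=1/i$.
The elements $n_iu_i$ are dense in $N(A,B)$, so the subgroupoid they generate is spanning.
It is a countable union of open bisections, and so is second-countable.
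\end{proof}

\begin{theorem}\label{thm-main}
Let $A$ be a commutative $C^*$-subalgebra of $B$, and suppose that $B$ is separable or that $A$ is maximal abelian.
The following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ is a non-degenerate pseudo-Cartan inclusion;
\item $A\subseteq B$ has a model.
\end{enumerate}
Every model intertwines $EL$ with the pseudoexpectation of $A\subseteq B$.
If $B$ is separable, the model may be chosen second-countable, and the conditions are also equivalent to:
\begin{enumerate}
\item[(3)] $A\subseteq B$ is regular and non-degenerate, the free points are dense, and every non-zero ideal of $B$ meets $A$ non-trivially.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop-modelToGamma} gives (2)$\Rightarrow$(1).
The pseudoexpectations are intertwined because they are unique.

Suppose that $B$ is separable and (1) holds.
The free points are dense by Lemma~\ref{lem-free}(3).
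If $J$ is an ideal with $J\cap A=0$, a pseudoexpectation for $A\subseteq B/J$ pulls back to one on $B$ that vanishes on $J$.
Uniqueness and faithfulness force $J=0$, so (3) holds.

Suppose that $B$ is separable and (3) holds.
Take $H$ from Corollary~\ref{cor-spanning} and $\pi$ from Proposition~\ref{prop-evaluation}.
The kernel of $\pi$ meets $A$ trivially, so $\pi$ is an isomorphism, and $(H,\Xi|_H)$ is a second-countable model.

Finally, suppose that $A$ is maximal abelian and (1) holds.
If $U_n$ consists of isotropy, then $n$ commutes with $A$ by \eqref{eq-commute}, so $n\in A$.
Thus $\Gamma$ is effective, and Proposition~\ref{prop-evaluation} with $H=\Gamma$ gives a model.
\end{proof}

In the last case, $[n,x]=[m,x]$ holds exactly when $\alpha_n$ and $\alpha_m$ agree near $x$, so $(\Gamma,\Xi)$ is the Weyl twist.
A regular maximal abelian subalgebra is non-degenerate \cite[Theorem~2.6]{PittsAU}, and its pseudoexpectation is unique by Proposition~\ref{prop-evaluation}.
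So Theorem~\ref{thm-main} contains \cite[Theorem~1]{Tay}.

Exel and Pitts \cite{EP} call a regular non-degenerate inclusion \emph{topologically free} if its free points are dense.
An element $b\in B$ is \emph{smooth} if, for all $x$ in a dense open set, all state extensions of evaluation at $x$ agree on $b$.
The inclusion is \emph{smooth} if there is a ${}^*$-semigroup $N$ of smooth normalisers such that $NA$ spans a dense subspace.
Their separable \emph{weak Cartan inclusions} are the smooth inclusions that satisfy condition (3) above.

\begin{corollary}\label{cor-smooth}
Let $A\subseteq B$ be a topologically free regular non-degenerate inclusion with $B$ separable, and let $E$ be its pseudoexpectation.
Then the inclusion is smooth, and $A\subseteq B/\{b:E(b^*b)=0\}$ has a second-countable model.
In particular, the separable weak Cartan inclusions are exactly the separable non-degenerate pseudo-Cartan inclusions.
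\end{corollary}

\begin{proof}
Take $H$ from Corollary~\ref{cor-spanning}.
By \eqref{eq-local}, every state extension of evaluation at $x\in O_n$ takes the value $\hat n|_X(x)$ on $n\in N_H$.
So $N_H$ consists of smooth normalisers.
The rest follows from Proposition~\ref{prop-evaluation} and Theorem~\ref{thm-main}.
\end{proof}

\section{Uniqueness of the groupoid and twist}

Essential equivalences into a common twist clearly give an isomorphism of inclusions.
We now prove the converse.

\begin{theorem}\label{thm-unique}
Let $(G_1,\Sigma_1)$ and $(G_2,\Sigma_2)$ be twists over second-countable topologically free \'etale groupoids.
Let $\psi\colon C^*_\ess(G_1,\Sigma_1)\to C^*_\ess(G_2,\Sigma_2)$ be a ${}^*$-isomorphism mapping $C_0(G_1^{(0)})$ onto $C_0(G_2^{(0)})$, and let $\eps>0$.
Then there are
\begin{itemize}
\item a twist $(G,\Sigma)$ over a second-countable topologically free \'etale groupoid,
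\item essential equivalences $\beta_j\colon(G_j,\Sigma_j)\to(G,\Sigma)$ with dense image, and
\item a unitary $u\in C^*_\ess(G_1,\Sigma_1)+\CC1$ commuting with $C_0(G_1^{(0)})$, with $\|u-1\|\leq\eps$,
\end{itemize}
such that $(\beta_1)_*=(\beta_2)_*\circ\psi\circ\Ad u$.
\end{theorem}

The proof needs two lemmata and a conjugacy result.
The first lemma compares orbits, and the second spreads a local perturbation along an elementary subgroupoid.

\begin{lemma}\label{lem-orbits}
A spanning wide open subgroupoid $H\subseteq\Gamma$ has the same orbits as $\Gamma$.
\end{lemma}

\begin{proof}
Let $x\in\dom(n)$ and $y=\alpha_n(x)$.
For $b\in B$, let $\nu(b)$ be the infimum of $\|kbh\|$ over $h,k\in A$ with values in $[0,1]$ and $h(x)=k(y)=1$.
This is a continuous seminorm.
By \eqref{eq-norm}, a normaliser $w$ has $\nu(w)>0$ if and only if $x\in\dom(w)$ and $\alpha_w(x)=y$.
Since $\nu(n)>0$, the seminorm cannot vanish on $N_H$.
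\end{proof}

\begin{lemma}\label{lem-spread}
Let $B$ be separable and $R\subseteq\Gamma$ elementary.
Let $x\in D_R$, and let $y\in X$ lie outside the $R$-orbit of $x$.
There is an open neighbourhood $W_0$ of $x$ with the following property.
For each $c\in\Uu$ supported in $W_0$ there is $g\in\Uu$ commuting with $N_R$, such that $\|g-1\|=\|c-1\|$, $gk=ck$ for $k\in A$ supported near $x$, and $gk=k$ for $k\in A$ supported near $y$.
\end{lemma}

\begin{proof}
Take $v_1,\dots,v_\ell$ and $W$ as in Lemma~\ref{lem-tower}(1), with $W$ so small that its saturation misses a neighbourhood of $y$.
Let $W_0$ be an open neighbourhood of $x$ with compact closure in $W$.
Multiplying each $v_j$ on the right by an element of $C_c(W)$, we may assume that $\dom(v_j)\subseteq W$, that $|v_j|=1$ on $W_0$, and that $v_1\in A$ equals $1$ on $W_0$.

Put $d=c-1$, and choose $h\in C_c(W_0)$ with $dh=d$.
Define
\[
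g=1+\sum_{j=1}^\ell v_jdv_j^*.
\]
We have $v_j^*v_jd=d$, and $v_i^*v_j=0$ for $i\neq j$.
So the maps $z\mapsto v_jzv_j^*$ are injective ${}^*$-homomorphisms on $C^*(d)$ with orthogonal ranges.
Hence $g$ is unitary and $\|g-1\|=\|d\|$.
The sets $\ran(v_j)$ with $j\geq2$ miss $W$, and all the sets $\ran(v_j)$ miss a neighbourhood of $y$.
This gives the two formulae for $gk$.

Now let $n\in N_R$.
The germs of $a_{ij}=v_i^*nv_j$ are arrows of $R$ with source and range in $W$, so they are units.
Thus $a_{ij}\in A$ by Lemma~\ref{lem-germs}.
The function $q=\sum_iv_iv_i^*$ equals $1$ on the saturation of $W_0$.
So \eqref{eq-norm} gives $qnv_jh=nv_jh$ and $hv_i^*nq=hv_i^*n$.
Since $d$ commutes with $A$,
\[
n(g-1)=qn(g-1)=\sum_{i,j}v_ia_{ij}dv_j^*=\sum_{i,j}v_ida_{ij}v_j^*=(g-1)nq=(g-1)n.
\]
As $A\subseteq N_R$, this also shows that $g\in\Uu$.
\end{proof}

\begin{proposition}\label{prop-conjugate}
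Suppose that $B$ is separable and that the free points are dense.
Let $H,K\subseteq\Gamma$ be second-countable topologically free wide open subgroupoids with the same orbits, and let $\eps>0$.
There is $u\in\Uu$ with $\|u-1\|\leq\eps$ such that $uHu^*\cap K$ is dense in both $uHu^*$ and $K$.
In particular, $uH^\natural u^*=K^\natural$.
\end{proposition}

\begin{proof}
Let $X_0$ be the comeagre set of free points that have trivial isotropy in both $H$ and $K$.
Choose non-zero $m_k\in N_H$, for $k\geq1$, such that the sets $U_{m_k}$ form a base for $H$.
Starting from $R_0=X$ and $u_0=1$, we construct increasing elementary subgroupoids $R_k$ and unitaries $u_k=g_ku_{k-1}\in\Uu$ such that:
\begin{enumerate}
\item[(a)] $R_k\subseteq u_kHu_k^*\cap K$, and $R_k$ meets $U_{u_km_ku_k^*}$;
\item[(b)] $\|g_k-1\|\leq2^{-k}\eps$, and $g_k$ commutes with $N_{R_{k-1}}$.
\end{enumerate}

At step $k$, write $R=R_{k-1}$, $H'=u_{k-1}Hu_{k-1}^*$ and $m=u_{k-1}m_ku_{k-1}^*$.
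Choose $x\in\dom(m)\cap X_0\cap D_R$ with $y=\alpha_m(x)\in D_R$.
If $R$ contains an arrow from $x$ to $y$, this arrow is $[m,x]$, because both lie in $H'$ and $H'$ has trivial isotropy at $x$.
In that case take $g_k=1$ and $R_k=R$.

Otherwise let $W_0$ be as in Lemma~\ref{lem-spread}, and choose $[m',x]\in K$ with range $y$.
Lemma~\ref{lem-correct} gives $c\in\Uu$ supported in $W_0$ with $\|c-1\|\leq2^{-k}\eps$ and $[mc,x]=[m',x]$.
Let $g_k$ be obtained from $c^*$ by Lemma~\ref{lem-spread}, so that (b) holds.
For $h\in A$ supported close to $x$ we have $g_kmg_k^*h=g_kmch=mch$.
Hence $[g_kmg_k^*,x]=[m',x]\in K$.
By Lemma~\ref{lem-tower}(2), this arrow has an open neighbourhood $U\subseteq U_{g_kmg_k^*}\cap K$ that generates an elementary subgroupoid $R_k$ together with $R$.
Conjugation by $g_k$ fixes $R$ pointwise, so $R\subseteq g_kH'g_k^*$, and (a) holds.

By (b), the limit $u=\lim_ku_k\in\Uu$ exists, $\|u-1\|\leq\eps$, and $uu_k^*$ commutes with $N_{R_k}$.
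So conjugation by $uu_k^*$ fixes $R_k$ pointwise.
Applying it to (a) shows that $R_k\subseteq uHu^*$ and that $R_k$ meets $U_{um_ku^*}$.
Thus $R_\infty=\bigcup_kR_k$ is contained in $uHu^*\cap K$ and is dense in $uHu^*$.

It remains to see that $R_\infty$ is dense in $K$.
Each set $s(U_{um_ku^*}\setminus R_\infty)$ is nowhere dense.
So a non-empty open bisection in $K$ contains an arrow $\gamma$ whose source lies in $X_0$ and in none of these sets.
There is an arrow of $uHu^*$ from $s(\gamma)$ to $r(\gamma)$, and it lies in $R_\infty\subseteq K$.
Since $K$ has trivial isotropy at $s(\gamma)$, this arrow is $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-unique}}]
Use $\psi$ to identify both inclusions with one inclusion $A\subseteq B$.
It is separable and pseudo-Cartan, so its free points are dense.
Let $\iota_j\colon(G_j,\Sigma_j)\to(\Gamma,\Xi)$ be as in Proposition~\ref{prop-modelToGamma}, and put $H=\iota_1(G_1)$ and $K=\iota_2(G_2)$.
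These subgroupoids are second-countable, topologically free and spanning.
They have the same orbits by Lemma~\ref{lem-orbits}.

Take $u$ from Proposition~\ref{prop-conjugate}, and let $G$ be the subgroupoid generated by $uHu^*$ and $K$.
It is second-countable and lies in $uH^\natural u^*=K^\natural$.
So it is topologically free, and both $uHu^*$ and $K$ are dense in it.
Put $\Sigma=\Xi|_G$.
Proposition~\ref{prop-evaluation} gives an isomorphism $\pi\colon B\to C^*_\ess(G,\Sigma)$.

Let $\beta_2=\iota_2$, and let $\beta_1$ be $\iota_1$ followed by conjugation by $u$.
By a partition of unity, a section $f$ supported in a bisection of $G_j$ is a finite sum of sections $nh$ supported in that bisection, with $h\in C_c(\dom(n))$.
So $\beta_2$ pushes $f$ forward to $\hat f=\pi(f)$, and $\beta_1$ pushes $f$ forward to $\widehat{ufu^*}=\pi(ufu^*)$.
Hence both maps are essential equivalences, with $(\beta_2)_*=\pi$ and $(\beta_1)_*=\pi\circ\Ad u$.
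\end{proof}

This yields a replacement for the Weyl twist, which need not be second-countable.

\begin{corollary}
Let $A\subseteq B$ be a separable non-degenerate pseudo-Cartan inclusion, and let $K\subseteq\Gamma$ be as in Corollary~\textup{\ref{cor-spanning}}.
Up to isomorphism, the twist $(K^\natural,\Xi|_{K^\natural})$ does not depend on $K$.
It is a model, and every second-countable model admits an essential equivalence into it with dense image.
\end{corollary}

\begin{proof}
Independence of $K$ follows from Lemma~\ref{lem-orbits} and Proposition~\ref{prop-conjugate}.
The twist is a model by Lemma~\ref{lem-natural} and Proposition~\ref{prop-evaluation}.
For the last claim, argue as for $\beta_1$ in the proof above, with $K^\natural$ in place of $G$.
\end{proof}

\subsection{Non-uniqueness for effective groupoids}

The following examples are variations on one of Exel \cite{Exel}.
Let $X$ be the star obtained by gluing $d$ copies of $[0,1]$ at $0$, and let $o$ be its centre.
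Identify $A=C(X)$ with the diagonal-valued functions in $C([0,1],M_d)$ that are scalar at $0$.
Let $\Lambda$ be a finite group of monomial unitary matrices in which only the identity is diagonal.
Its elements are normalisers, and $B_\Lambda=\overline{\operatorname{span}}\,\Lambda A$ is a $C^*$-algebra.
Taking diagonal entries defines a faithful pseudoexpectation on $B_\Lambda$.

The set $G_\Lambda=\bigcup_{\lambda\in\Lambda}U_\lambda$ is a spanning wide open subgroupoid of $\Gamma(A,B_\Lambda)$.
If $\lambda$ fixes a leg of the star, its germs on that leg away from $o$ are units.
If $\lambda\neq1$, it moves points arbitrarily close to $o$.
So $G_\Lambda$ is effective, and its only non-trivial isotropy group is a copy of $\Lambda$ at $o$.
By Proposition~\ref{prop-evaluation}, $G_\Lambda$ with its twist is a model for $A\subseteq B_\Lambda$.

\begin{example}\label{eg-nonUnique}
Take $d=4$, and let $\Lambda$ be the alternating group $A_4$ or the symmetric group $S_4$, acting by permutation matrices.
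Both act doubly transitively, so both span the same algebra $M\cong\CC\oplus M_3$.
Hence they give the same algebra $B_\Lambda$.
An element of $B_\Lambda$ commuting with $A$ is diagonal-valued.
Its value at $0$ lies in $M$, so has constant row sums and is scalar.
Thus $A$ is maximal abelian.

So this essential Cartan pair has two effective models, with isotropy groups of orders $12$ and $24$ at $o$.
They are not isomorphic, contrary to \cite[Corollary~4.6]{Tay}.
In accordance with Theorem~\ref{thm-unique}, one is a dense open subgroupoid of the other.
\end{example}

\begin{example}\label{eg-notMasa}
Take $d=5$ and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Let $\Lambda$ be the Klein four-group generated by
\[
a=\sigma\oplus1_2\oplus(-1),\qquad b=1_2\oplus\sigma\oplus(-1).
\]
Then $\frac14(1-a)(1-b)=0\oplus0\oplus1$ belongs to $B_\Lambda$ and commutes with $A$, but it is not scalar at $0$.
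So the diagonal in the essential $C^*$-algebra of a twist over an effective groupoid need not be maximal abelian, contrary to \cite[Proposition~4.7]{Tay}.
\end{example}

\section{Non-separable inclusions}

Proposition~\ref{prop-conjugate} allows us to add a generator without disturbing the earlier ones.
This carries the existence theorem one cardinal further.

\begin{proposition}
Let $A\subseteq B$ be a non-degenerate pseudo-Cartan inclusion.
If $A$ is separable and $B$ has a dense subset of cardinality at most $\aleph_1$, then $A\subseteq B$ has a model.
\end{proposition}

\begin{proof}
Let $H\subseteq\Gamma$ be a second-countable topologically free wide open subgroupoid, let $n$ be a normaliser, and let $\eps>0$.
We claim that $H$ lies in another such subgroupoid $H'$ for which $N_{H'}$ contains an element within $\eps$ of $n$.

Write $H=\bigcup_{i\geq1}U_{w_i}$, and let $B_0$ be the separable $C^*$-algebra generated by $A$, $n$ and the $w_i$.
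Then $\Gamma(A,B_0)$ is an open subgroupoid of $\Gamma$ containing $H$.
Every pseudoexpectation on $B_0$ extends to $B$ by injectivity, so $B_0$ has only one.
By Lemma~\ref{lem-free}(3), the free points of $A\subseteq B_0$ are dense.

Theorem~\ref{thm-perturb} gives unitaries $u_0,u_1,\dots\in\Uu\cap(B_0+\CC1)$, as close to $1$ as we like, such that $X$, $U_{nu_0}$ and the $U_{w_iu_i}$ generate a topologically free subgroupoid $K$.
The subgroupoid $K_0\subseteq K$ generated by $X$ and the $U_{w_iu_i}$ has the same orbits as $H$.
Proposition~\ref{prop-conjugate} gives $u\in\Uu$, as close to $1$ as we like, with $H\subseteq(uK_0u^*)^\natural$.
So $H$ and $U_{unu_0u^*}$ generate a subgroupoid $H'$ of the topologically free groupoid $(uKu^*)^\natural$.
This proves the claim.

Now list in order type $\omega_1$ all pairs $(n,1/j)$, with $j\geq1$ and $n$ in a dense subset of $N(A,B)$ of cardinality at most $\aleph_1$, allowing repetitions.
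Start from $X$, apply the claim at successor stages, and take unions at limit stages.
Every stage below $\omega_1$ is second-countable.
The union of all stages is topologically free and spanning, so Proposition~\ref{prop-evaluation} applies.
\end{proof}

We do not know whether the bound on $B$ can be dropped when $A$ is separable.
Some restriction on the size of the inclusion is certainly needed.

\begin{theorem}
There is a unital pseudo-Cartan inclusion $A\subseteq B$, with $B$ commutative, that is not isomorphic to $C_0(G^{(0)})\subseteq C^*_\ess(G,\Sigma)$ for any twist $\Sigma$ over any \'etale groupoid $G$.
\end{theorem}

\begin{proof}
Let $\rho\colon C\to[0,1]$ be as in Example~\ref{eg-cantor}.
Let $F$ be the set of continuous injections $C\to[0,1]$, with the discrete topology.
Put $Z=F\times C$, and define $e\colon Z\to[0,1]$ by $e(f,t)=f(t)$.
The set
\[
B=\{\phi\circ e+b_0:\phi\in C[0,1],\ b_0\in C_0(Z)\}\subseteq C_b(Z)
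\]
is the sum of a $C^*$-subalgebra and an ideal, and so is a $C^*$-algebra.
Let $X$ be the one-point compactification of $F\times[0,1]$.
Composition with $\Id\times\rho$ embeds $A=C(X)$ into $\CC1+C_0(Z)\subseteq B$.
This inclusion is regular, since unitaries are normalisers.

Each point $(f,t)$ with $t$ non-dyadic is free, because every $b\in B$ is nearly constant over small neighbourhoods of it.
These points are comeagre.
By Lemma~\ref{lem-free}(2), there is a unique pseudoexpectation $E$, and $E(b)$ is represented by $b\circ(\Id\times\rho)^{-1}$ on these points.
The image under $\rho$ of a non-empty open set contains an interval, so $E$ is an injective ${}^*$-homomorphism.
Hence the inclusion is pseudo-Cartan.

Suppose that it is isomorphic to $C_0(G^{(0)})\subseteq C^*_\ess(G,\Sigma)$.
Then $EL=E$ is injective.
A non-zero section $\xi$ on an open bisection disjoint from $G^{(0)}$ would satisfy $EL(\xi)=0$ and $\xi^*\xi\neq0$.
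So $G^{(0)}=X$ is dense in $G$.
Call $b\in B$ \emph{tame} if $bC_c(O)\subseteq A$ for some dense open set $O\subseteq X$.
Every element of $\Cc_c(U,\Sigma)$ is tame, with $O=(U\cap X)\cup(X\setminus\overline{s(U)})$.
Hence the tame elements form a dense subspace of $B$.

Let $b=\phi\circ e+b_0$ with $\phi$ non-constant.
We claim that $b$ is not tame.
If $\phi$ is non-constant on a closed interval, it takes uncountably many values there, and only countably many at points where it is locally constant.
So the interval contains two disjoint, arbitrarily short closed intervals on which $\phi$ is non-constant and which have disjoint images.
Iterating gives a Cantor set on which $\phi$ is injective.

Uncountably many $f\in F$ have this Cantor set as their image, while $b_0$ vanishes on $\{f\}\times C$ for all but countably many $f$.
So $b$ is injective on some $\{f\}\times C$.
Any dense open set $O\subseteq X$ contains a point $(f,t)$ with $t\in(0,1)$ dyadic.
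If $h\in C_c(O)$ is non-zero at this point, then $bh$ separates its two preimages, and so $bh\notin A$.
This proves the claim.

Thus all tame elements lie in the closed subspace $\CC1+C_0(Z)$.
This subspace does not contain $e$, which is non-constant on every $\{f\}\times C$.
That contradicts the density of the tame elements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} J.~Anderson, \emph{Extensions, restrictions, and representations of states on $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{249} (1979), 303--329.

\bibitem{BCLM} T.~Bice, L.~O.~Clark, Y.-F.~Lin and K.~McCormick, \emph{Cartan semigroups and twisted groupoid $C^*$-algebras}, arXiv:2407.05024.

\bibitem{BE} A.~Buss and R.~Exel, \emph{Fell bundles over inverse semigroups and twisted \'etale groupoids}, J. Operator Theory \textbf{67} (2012), 153--205.

\bibitem{Exel} R.~Exel, \emph{Non-Hausdorff \'etale groupoids}, Proc. Amer. Math. Soc. \textbf{139} (2011), 897--907.

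\bibitem{EP} R.~Exel and D.~R.~Pitts, \emph{Characterizing groupoid $C^*$-algebras of non-Hausdorff \'etale groupoids}, Lecture Notes in Mathematics 2306, Springer, 2022; arXiv:1901.09683.

\bibitem{Frank} M.~Frank, \emph{Injective envelopes and local multiplier algebras of $C^*$-algebras}, Int. Math. J. \textbf{1} (2002), 611--620.

\bibitem{Gonshor} H.~Gonshor, \emph{Injective hulls of $C^*$ algebras. II}, Proc. Amer. Math. Soc. \textbf{24} (1970), 486--491.

\bibitem{Kum} A.~Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{KMnc} B.~K.~Kwa\'sniewski and R.~Meyer, \emph{Noncommutative Cartan $C^*$-subalgebras}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8697--8724.

\bibitem{KMess} B.~K.~Kwa\'sniewski and R.~Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

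\bibitem{KMaep} B.~K.~Kwa\'sniewski and R.~Meyer, \emph{Aperiodicity: the almost extension property and uniqueness of pseudo-expectations}, Int. Math. Res. Not. IMRN (2022), 14384--14426.

\bibitem{KM26} B.~K.~Kwa\'sniewski and R.~Meyer, \emph{$C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem{PittsII} D.~R.~Pitts, \emph{Structure for regular inclusions. II: Cartan envelopes, pseudo-expectations and twists}, J. Funct. Anal. \textbf{281} (2021); arXiv:2006.00834.

\bibitem{PittsAU} D.~R.~Pitts, \emph{Normalizers and approximate units for inclusions of $C^*$-algebras}, arXiv:2109.00856.

\bibitem{PittsPC} D.~R.~Pitts, \emph{Pseudo-Cartan inclusions}, arXiv:2502.01975.

\bibitem{PZ} D.~R.~Pitts and V.~Zarikian, \emph{Unique pseudo-expectations for $C^*$-inclusions}, Illinois J. Math. \textbf{59} (2015), 449--483.

\bibitem{Raad} A.~I.~Raad, \emph{A generalization of Renault's theorem for Cartan subalgebras}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4801--4809.

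\bibitem{Ren} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{SWW} D.~Sullivan, B.~Weiss and J.~D.~M.~Wright, \emph{Generic dynamics and monotone complete $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{295} (1986), 795--809.

\bibitem{Tay} J.~Taylor, \emph{Essential Cartan subalgebras of $C^*$-algebras}, arXiv:2206.09634.

\end{thebibliography}

\end{document}
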